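# Near-Optimal Shortest Paths in Weighted Disk Graphs of Arbitrary Radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-source shortest-path (SSSP) problem in the intersection graph of $n$ disks, where the weight of an edge is the distance between the two centers. For unit disks, Wang and Xue [SoCG'19] solved the problem in $O(n\log^2 n)$ time, which Brewer and Wang [CCCG'24] lowered to $O(n\log^2 n/\log\log n)$. For arbitrary radii, the best published bound is $O(n\log^4 n)$, by An, Oh and Xue [SoCG'25]. We give an exact Las Vegas algorithm for arbitrary radii with expected running time $O(n\log n\,(\log\log n)^4)$. It improves all of these bounds and is within a factor $(\log\log n)^4$ of the $\Omega(n\log n)$ lower bound.

## 1 Introduction

Let $S$ be a set of $n$ points in the plane, where each $v\in S$ is the center of a closed disk $D_v$ of radius $r_v>0$. The *weighted disk graph* $G$ on $S$ has an edge of weight $\|u-v\|$ between $u$ and $v$ whenever $D_u$ meets $D_v$. Unit-disk graphs are the case of equal radii. The SSSP problem asks for a shortest-path tree of $G$ rooted at a given source $s$. Since $G$ may have $\Theta(n^2)$ edges, a fast algorithm has to work on the disks directly.

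For unit disks, Wang and Xue [15] process one grid cell at a time, and each cell interacts with $O(1)$ others. With arbitrary radii, a small disk can interact with disks of $n$ different scales. We remove the equal-radius assumption from their theorem, and we also replace one of its two logarithmic factors by $(\log\log n)^4$.

**Organization.** Section 1.1 compares our result with earlier ones, and Section 1.2 fixes notation. Section 2 reduces the problem to $O(n)$ operations on two data structures, which Section 3 constructs.

### 1.1 Related Work and Our Contributions

The problem needs $\Omega(n\log n)$ time in the algebraic decision tree model, already for unit disks [6]. Without edge weights, this bound is attained for arbitrary radii [3, 5]. Table 1 lists results for the weighted problem. An $O(n\log^3 n\log\log n)$ bound was announced in [14], but its author has since reported an error in the underlying data structure.

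| Radii | Source | Time |
|---|---|---|
| Equal | Cabello and Jejčič [6] | $O(n^{1+\delta})$ |
| Equal | Wang and Xue [15] | $O(n\log^2 n)$ |
| Equal | Brewer and Wang [4] | $O(n\log^2 n/\log\log n)$ |
| Arbitrary | Kaplan et al. [12] | $O(n\log^6 n)$ expected |
| Arbitrary | An, Oh and Xue [1] | $O(n\log^4 n)$ |
| **Arbitrary** | **Theorem 13** | $O(n\log n\,(\log\log n)^4)$ **expected** |

*Table 1: Exact SSSP in weighted disk graphs.*

Our algorithm rests on three new ingredients.

- Each disk has $O(1)$ larger neighbors, its *hints*, which determine when it needs attention.
- A lemma links two additively weighted Voronoi diagrams through one power diagram. It gives cheap merging and fast simultaneous search.
- A priority queue *forecasts* when a given disk will be reached.

Several ideas are borrowed. The observation that one may search all sites following the first adjacent one, and the local update inside a cell, are from [15]. Fact 3 and the use of timed updates for groups of similar disks are from [1]. Hints are a variant of Yao's cone neighbors [16]. Iacono and Nekrich [11] used planar separators to search many unweighted Voronoi diagrams at once, exploiting that a query need not be located in diagrams that do not hold its answer. Brewer and Wang [4] merged weighted diagrams on one side of a line that separates sites from queries. We handle known deletion times by the decomposition of Dobkin and Suri [8].

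We do not reach $O(n\log n)$. Also, unlike the algorithm of [15], ours is randomized and uses superlinear space.

### 1.2 Notations

**Basic notations.** We use the real RAM with square roots and no floor function. We assume distinct centers, since among concentric disks it suffices to keep the largest. Let $d_G$ be the distance in $G$, and let $d(v)=d_G(s,v)$. Let $h=\Theta(\log n)$ be the least power of two with $2^h>2n$, and let $\lambda=\log_2h$. We write $\lfloor i\rfloor_j$ for the integer $i$ rounded down to a multiple of $2^j$. A *dyadic interval* is an integer interval $[a,a+2^j)$ with $2^j\mid a$.

**Sites.** A *site* is a point $c$ with a weight $w_c$. Put
$$f_c(x)=w_c+\|x-c\|,\qquad F_X(x)=\min_{c\in X}f_c(x).$$
Let $\sigma$ be an upper bound on the weights in $X$. A site $c\in X$ is *$\sigma$-nearest* to $q$ if $f_c(q)\le\max\{\sigma,F_X(q)\}$. If $F_X(q)\ge\sigma$, it is a true nearest site.

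With the *radius weights* $w_c=-r_c$, a $0$-nearest site tells us whether some $D_c$ meets a given disk centered at $q$. When $D_c$ meets a disk, we say that $c$ *hits* it.

## 2 The Algorithm

We first state the two data structures. Their time bounds are expected, for operations that do not depend on their random bits.

**Lemma 1.** *Let a sequence grow by appending to $m\le n$ sites, and let $\sigma$ be a nondecreasing upper bound on their weights. With $O(mh\lambda)$ total maintenance time, we can answer the following queries on any contiguous range.*

1. *(Range query) Find a $\sigma$-nearest site to a point, in $O(h\lambda)$ time.*
2. *(First-hit query, for radius weights) Find the first site hitting a disk or a point, in $O(h\lambda^3)$ time.*

The second structure is a *queue* driven by a nondecreasing clock $T$. Each vertex $c$ is inserted at most once, and its weight $w_c$ is its insertion time. It stays *alive* until the clock reaches its *key* $k(c)=w_c+r_c$, when it is deleted. Note that
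$$c\text{ hits }D_v\iff f_c(v)\le k(c)+r_v. \tag{1}$$

**Lemma 2.** *The queue can be maintained in $O(nh\lambda^3)$ total time so as to support the following.*

1. *Find a $T$-nearest alive site to a point, in $O(h\lambda)$ time.*
2. *Submit a vertex $v$, at cost $O(h\lambda^4)$. Let $k^*$ be the least key of a site inserted so far that hits $D_v$. If there is no such site, nothing happens. Otherwise the queue issues at most three numbers, called forecasts, the first one immediately. All forecasts are at most $k^*$. The last is the key of a site hitting $D_v$. Any other forecast $p$ is followed by the next no later than time $p$. The forecasts and their timing do not depend on the random bits.*
3. *After the last deletion, given a point $q$, find a site minimizing $f_c(q)$ subject to $q\in D_c$, in $O(h\lambda^3)$ time. The answer is guaranteed if some minimizer is not centered at $q$.*

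Fix a shortest-path tree in which each path has as few edges as possible. By the triangle inequality, no vertex is adjacent to its grandparent. Call $v$ *buried* if its parent $u$ satisfies $u\ne s$ and $D_v\subseteq D_u$.

**Fact 3.** *Buried vertices are leaves. If $v$ is not buried and has parent $u\neq s$, then $\|u-v\|>|r_u-r_v|$.*

*Proof.* If $D_v\subseteq D_u$, a child of $v$ would be adjacent to $u$. If $D_u\subseteq D_v$, the parent of $u$ would be adjacent to $v$. □

We compute the distances of the non-buried vertices by a sweep, and then treat the buried ones by Lemma 2(3).

### 2.1 Groups and Hints

Cut the sorted radii greedily into classes $[\rho,2\rho)$. Cover the centers of each class greedily by disjoint vertical strips of width $\rho/4$, and those in each strip by disjoint squares of side $\rho/4$. The vertices of one class in one square form a *group* of *scale* $\rho$. Every group is a clique.

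Two groups are *close* if their scales differ by a factor of at most $2000$ and the distance between their squares is at most six times the larger scale. Each group is close to $O(1)$ groups, including itself. Sorting and binary search find all close pairs in $O(n\log n)$ time.

Fix $O(1)$ unit vectors such that every direction is within $2^\circ$ of one of them. For each such vector $e$, we assign to every vertex $x$ two real numbers, its red and blue *posts*. Process the vertices by decreasing radius, and let $y=\langle x,e\rangle-0.97r_x$. For each color, reuse a post of that color within $r_x/100$ of $y$ if there is one. Otherwise create one at $y$ or at $y+r_x/400$, whichever is farther from the posts of the other color.

At this moment, posts of equal color are more than $3r_x/400$ apart. So the new post is at least $r_x/800$ from every post of the other color. This gives two properties.

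- **(P1)** Both posts of $x$ lie between $\langle x,e\rangle-0.98r_x$ and $\langle x,e\rangle-0.96r_x$.
- **(P2)** The red post of $x$ and the blue post of $x'$ are at least $\min\{r_x,r_{x'}\}/800$ apart.

For each $e$ and each color, consider the neighbors of $v$ whose post is at least $\langle v,e\rangle+2r_v$. If there are any, choose one with the smallest post as a *hint* of $v$. All hints are found by $O(n)$ first-hit queries on sequences sorted by post. By (P1), a hint $x$ of $v$ satisfies
$$0.96r_x+2r_v\le\langle x-v,e\rangle\le\|x-v\|\le r_x+r_v.$$
Hence $r_x\ge25r_v$, and the angle between $x-v$ and $e$ is at most $\arccos0.96<17^\circ$.

**Lemma 4.** *Let $a$ and $b$ be adjacent, with $r_a\le r_b/1000$ and $\|a-b\|\ge r_b-r_a$. Then there are vertices $a=x_0,\dots,x_m$, each a hint of the previous one, whose radii $r_i$ satisfy the following.*

1. *$r_b/1000<r_m\le32r_b$, and the groups of $x_m$ and $b$ are close.*
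2. *For $i<m$, we have $r_i\le r_b/1000$ and $r_b-3r_i\le\|x_i-b\|\le r_b+r_i$.*
3. *For $0<i<m$, we have $\|x_i-b\|\le\|x_{i-1}-b\|-r_{i-1}$.*
4. *For all $i$, we have $d_G(a,x_i)\le2r_i$.*

*Proof.* Suppose $x_i$ satisfies property 2, as $x_0$ does. Choose $e$ within $2^\circ$ of $b-x_i$, and put $y=\langle x_i,e\rangle+2r_i$. We have $0.99r_b\le\langle b-x_i,e\rangle\le r_b+r_i$. By (P1), both posts of $b$ lie in $[y,y+0.04r_b]$. So $x_i$ has a red and a blue hint for $e$, with posts in this interval. By (P2), one of them has radius at most $32r_b$. Call it $x_{i+1}$.

If $r_{i+1}>r_b/1000$, we stop. Property 1 then holds because $\|x_{i+1}-b\|\le3\max\{r_{i+1},r_b\}$.

Otherwise put $\mu=\|b-x_i\|$ and $\xi=\|x_{i+1}-x_i\|$, so that $2r_i\le\xi\le\mu/2$. The angle at $x_i$ between $b$ and $x_{i+1}$ is below $30^\circ$, hence
$$\|x_{i+1}-b\|^2\le\mu^2+\xi^2-\sqrt3\,\mu\xi\le(\mu-\xi/2)^2 .$$
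This gives property 3 and the upper bound in property 2. For the lower bound, $\mu-\xi\ge r_b-4r_i-r_{i+1}\ge r_b-3r_{i+1}$.

The radii grow by a factor of at least $25$ in each step. So the process stops, and a geometric sum gives property 4. □

### 2.2 The Sweep

We maintain tables $\mathrm{dist}[\cdot]$ and $\mathrm{pred}[\cdot]$. To *relax $v$ from $c$* at time $T$, compute $z=\max\{T,\mathrm{dist}[c]+\|c-v\|\}$. If $z<\mathrm{dist}[v]$, set $\mathrm{dist}[v]\leftarrow z$ and $\mathrm{pred}[v]\leftarrow c$.

Sites deleted from the queue are appended to the *dead sequence*, which is therefore sorted by key. We store it by Lemma 1, once with the queue weights and once with the radius weights.

> **Algorithm 1: Sweep$(S,s)$**
>
> Set $\mathrm{dist}[s]=0$. For each neighbor $v$ of $s$, set $\mathrm{dist}[v]=\|s-v\|$ and $\mathrm{pred}[v]=s$. Set all other dist-values to $\infty$. Process the following events in order of time $T$, breaking ties by a fixed rule.
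>
> 1. **Settle $v$**, when $T=\mathrm{dist}[v]$. Insert $v$ into the queue and wake its group.
> 2. **Delete $c$**, when $T=k(c)$.
> 3. **Wake a group.** Only the first call has an effect. For every close group, of scale $\rho'$ say, schedule ticks at the times $T+j\rho'/100$ for $0\le j\le C$, where $C$ is a large constant. Then wake the group of every hint of every member.
> 4. **Tick of a group** of scale $\rho$.
>    - (a) Poll every member.
>    - (b) Let $U$ consist of the members of close groups that have finite dist-value and lie within $\rho/2$ of the group's square. Relax every member from its nearest site in $U$, using the dist-values as weights.
>    - (c) Submit every vertex that has a hint in the group.
> 5. **Forecast $p$ for $v$.** Schedule polls of $v$ at those times $p+jr_v/100$, $|j|\le400$, that are not in the past.
> 6. **Poll $v$.** Find a $T$-nearest alive site. Find the first dead site $c_0$ hitting $D_v$, if any, and a $T$-nearest dead site from $c_0$ onward. Among these at most three sites, let $c$ minimize $f_c(v)$. If $f_c(v)\le T+r_v$, relax $v$ from $c$.

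The dist-value of a settled vertex does not change during the sweep.

**Lemma 5.** *Relaxations use only edges of $G$, so $\mathrm{dist}[v]\ge d(v)$ throughout. If $v$ is polled at time $T$ and a settled neighbor $u$ has $T\le f_u(v)\le T+r_v$, then afterwards $\mathrm{dist}[v]\le f_u(v)$.*

*Proof.* In step 4(b), each point of $U$ is within $\rho$ of each member, hence adjacent to it. In step 6, if $c$ is alive and is used, then $f_c(v)\le T+r_v\le k(c)+r_v$. If $c$ is dead, then
$$f_c(v)\le f_{c_0}(v)\le k(c_0)+r_v\le k(c)+r_v.$$
In both cases $c$ hits $D_v$ by (1). Finally, every settled neighbor $u$ lies in one of the two searched sets, so $f_c(v)\le\max\{T,f_u(v)\}$. □

**Fact 6.** *If a group of scale $\rho$ wakes at time $T$, then $d(x)\le T+4\rho$ for all its members $x$.*

*Proof.* This is clear if a member has just settled. Otherwise some member $x$ is a hint of a vertex $v$ whose group has just woken. By induction, $d(x)\le T+4r_v+(r_v+r_x)\le T+2.4\rho$. The other members are within $\rho$ of $x$. □

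The next lemma shows that each vertex is polled at the right time.

**Lemma 7.** *Let $v$ be non-buried, and suppose that its parent $u\ne s$ settles at time $d(u)$. Then $v$ is polled in every open subinterval of length $r_v/50$ of $[\max\{d(u),d(v)-r_v\},\,d(v)]$. If $r_u<1000r_v$, then the group of $v$ also ticks during $[d(u)-r_v/100,\,d(u)]$.*

*Proof.* First assume $r_u<1000r_v$. If $r_u>r_v/1000$, let $x=u$. Otherwise apply Lemma 4 to $(a,b)=(u,v)$, as Fact 3 allows, and let $x=x_m$. In both cases the group of $x$ is close to that of $v$. It wakes at some time $T_0\le d(u)$, because waking propagates along hints. By Fact 6,
$$d(v)\le d(x)+d_G(x,v)\le T_0+O(r_v).$$
So for large $C$, the group of $v$ ticks from $T_0$ until after $d(v)$, at intervals of at most $r_v/100$. Both claims follow.

Now assume $r_u\ge1000r_v$, and apply Lemma 4 to $(a,b)=(v,u)$. For $i<m$ put $z_i=f_u(x_i)$, so that $z_0=d(v)$. Properties 2–4 give
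$$z_i\ge k(u)-3r_i,\qquad z_i\le z_{i-1}-r_{i-1}\ \ (i>0),\qquad d(x_i)\ge d(v)-2r_i\ge z_i-2r_i .$$
We prove two statements for $i=m-1,\dots,0$.

- $(A_i)$ The vertex $x_i$ is submitted at a time in $(d(u),\,z_i-r_i]$.
- $(B_i)$ The vertex $x_i$ is polled in every open subinterval of length $r_i/50$ of $[z_i-r_i,z_i]$.

*Statement $(A_{m-1})$.* The group of $u$ wakes during $[d(u)-4r_u,d(u)]$. The group of $x_m$ is close to it and has scale at most $32r_u$. So the latter group ticks during $(d(u),d(u)+r_u/2]$, and this tick submits $x_{m-1}$.

*$(A_i)$ implies $(B_i)$.* Let $p$ be the last forecast for this submission issued by time $z_i-r_i$. Since $u$ was inserted before the submission, $p\le k(u)\le z_i+3r_i$. If another forecast follows, then $p>z_i-r_i$. If none follows, then $p$ is the key of a site hitting $D_{x_i}$. In that case $d(x_i)\le p+r_i$, so $p\ge z_i-3r_i$. Thus $|p-z_i|\le3r_i$, and the polls scheduled for $p$ give $(B_i)$.

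*$(B_i)$ implies $(A_{i-1})$.* By Lemma 5, $x_i$ settles by time $z_i$. So its group wakes at some time $T_0\le z_i\le z_{i-1}-r_{i-1}$. By Fact 6,
$$T_0\ge d(x_i)-4r_i\ge k(u)-9r_i>d(u).$$
The group ticks at time $T_0$ and submits $x_{i-1}$.

Statement $(B_0)$ completes the proof. □

**Lemma 8.** *Every reachable non-buried vertex $v$ settles at time $d(v)$.*

*Proof.* We use induction on $d(v)$, with an additional claim: if the parent edge of $v$ has length at least $r_v/2$, then $\mathrm{dist}[v]=d(v)$ holds by time $d(v)-r_v/4$. The initialization handles $s$ and its children. So let $v$ have parent $u\ne s$. By Fact 3, $u$ is not buried, so it settles at time $d(u)$.

If $\|u-v\|\ge r_v/10$, Lemma 7 gives a poll during $(d(v)-r_v/10,\,d(v))$. By Lemma 5, this poll makes $\mathrm{dist}[v]=d(v)$. If $\|u-v\|\ge r_v/2$, a poll during $(d(v)-r_v/2,\,d(v)-r_v/4)$ already does so.

If $\|u-v\|<r_v/10$, then $0.9r_v<r_u<1.1r_v$ by Fact 3. The parent of $u$ is not adjacent to $v$, so its distance to $u$ exceeds $0.9r_v>r_u/2$. Hence $\mathrm{dist}[u]=d(u)$ by time $d(u)-r_u/4$. By Lemma 7, the group of $v$ ticks after this moment and no later than $d(u)$. At that tick $u\in U$, so step 4(b) makes $\mathrm{dist}[v]=d(v)$. □

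Each group ticks $O(1)$ times and each vertex has $O(1)$ hints. The sweep therefore makes $O(n)$ submissions and polls. Its remaining work, including the Voronoi diagrams for step 4(b), takes $O(n\log n)$ time.

The value $\max\{T,f_c(v)\}$ in a poll does not depend on which $T$-nearest sites are returned. So the sequence of operations is independent of the random bits, as Lemmas 1 and 2 require.

## 3 The Data Structures

We use four standard results.

- Additively weighted Voronoi diagrams [9] and power diagrams [2] of $m$ sites have size $O(m)$ and can be built in $O(m\log m)$ time.
- Point location among $m$ non-crossing arcs of constant complexity takes $O(\log m)$ time after $O(m\log m)$ preprocessing [13].
- An $N$-vertex planar graph of bounded degree can be partitioned in $O(N\log N)$ time into parts of size at most $K$, with $O(N/\sqrt K)$ edges between parts [10].
- Sample each of $m$ sites with probability $p$. A site *conflicts* with a Voronoi edge of the sample if, somewhere on that edge, it is strictly nearer than all sampled sites. The expected number of conflicting pairs is $O(m)$. With probability $1-n^{-c}$, for any fixed $c$, every edge has $O(p^{-1}\log n)$ conflicts [7].

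If the last bound ever fails, we restart the whole algorithm with fresh random bits. This happens with probability at most $1/2$.

We lower all weights by distinct infinitesimals. This gives general position and makes the inequalities $w_c\le\sigma$ strict. A site that is $\sigma$-nearest after the perturbation is also $\sigma$-nearest before it.

Every diagram also contains six dummy sites. They form two concentric equilateral triangles, the inner one very far from the input and the outer one much farther still. Then only the outer dummies have unbounded cells, no real site conflicts with an unbounded edge, and no dummy is $\sigma$-nearest when a real site is present.

### 3.1 Linking Two Diagrams

Consider the weighted Voronoi diagram $\mathrm{Vor}(R)$, possibly *refined* by extra vertices on its bounded edges. A *spoke* is the segment from a site to a vertex of its cell, and that vertex is its *tip*. The *kite* of a bounded edge is the union of the segments joining the edge to its two sites. Cells are star-shaped, so the kites have disjoint interiors and cover all bounded cells. Each kite is bounded by four spokes and has two tips.

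The *zone* of a site $c$ is the open set $Z_R(c)=\{x:f_c(x)<F_R(x)\}$.

**Fact 9.** *Let $x\in Z_R(c)$.*

1. *The difference $F_R-f_c$ does not decrease as $x$ moves straight to $c$. Hence $Z_R(c)$ is connected and contains $c$.*
2. *If $x$ lies on a segment from a site $a\in R$ to a point $y$, then $f_c(y)<f_a(y)$.*

*Proof.* All these functions are $1$-Lipschitz. The function $f_c$ falls at unit rate toward $c$, and $f_a$ rises at unit rate away from $a$. □

In particular, a zone meets a kite exactly when it meets the kite's edge. This can be tested in constant time.

Joining kites that share a spoke gives a planar graph of degree at most four. Partitioning it gives a *$K$-division* of the $N$ kites into *regions* of at most $K$ kites each. A *fence* is a spoke that does not have the same region on both sides. Six *outer* fences bound the union of all kites, and there are $O(N/\sqrt K)$ *inner* fences. A connected set that avoids the fences and meets a region lies in the interior of that region.

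For a divided diagram of $R'$, call a site $c$ *tame* if $f_c(y)\ge F_{R'}(y)$ at every fence tip $y$. Call $c$ *exposed* for $(R,\sigma)$ if $\max\{\sigma,f_c(x)\}<F_R(x)$ for some point $x$. Exposure is preserved when $R$ or $\sigma$ shrinks.

**Lemma 10.** *Consider a divided diagram of $R'$ with $\phi$ fences. Let $R$ contain the sites of all fences, and put $M=|R|+\phi$. Given $\sigma$, we can refine $\mathrm{Vor}(R)$ by $O(M)$ vertices in $O(M\log M)$ time so that the following holds, also under further refinement.*

*Let $c$ be a real site of weight below $\sigma$ that is tame and is exposed for $(R,\sigma)$. Then $Z_R(c)$ lies in the interior of one region $\Pi$, and every refined kite meeting $Z_R(c)$ has a tip in the interior of $\Pi$.*

*Proof.* For any tame site $c$, real or not, $Z_R(c)$ avoids the fences. Indeed, if it met a fence from $a$ to $y$, Fact 9(2) would give $f_c(y)<f_a(y)=F_{R'}(y)$. Zones are connected, so this yields the region $\Pi$.

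*The refinement.* Take the following closed disks, omitting those of negative radius:

- radius $\sigma-w_a$ around each $a\in R$;
- radius $F_R(y)-\sigma$ around each vertex $y$ of $\mathrm{Vor}(R)$;
- radius $F_{R'}(y)-\sigma$ around each fence tip $y$.

For a point $x$ interior to the kite of an edge $e$, let $\mathrm{proj}(x)$ be the point where the ray from the nearest site of $x$ through $x$ meets $e$. This map is continuous inside the kite. Compute the power diagram of the disks. For each of its vertices $x$ interior to a kite, add the vertex $\mathrm{proj}(x)$.

Let $W$ be the complement of the union of the disks. For $x\in W$, let $\hat x$ be an imaginary site at $x$ with weight $\sigma$. By the choice of the disks, $\hat x$ is tame, and $Z_R(\hat x)$ contains $x$ but no vertex of $\mathrm{Vor}(R)$. By Fact 9(2), $W$ avoids the spokes of $\mathrm{Vor}(R)$. Also $\mathrm{proj}(x)\in Z_R(\hat x)$, so $\mathrm{proj}(x)$ is not on a fence.

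Thus a component $W_0$ of $W$ that meets a kite lies inside that kite. We claim that $W_0$ contains a vertex of the power diagram. The minimum power with respect to the disks is positive in $W_0$ and zero on its boundary, so it attains a maximum in $W_0$. It is strictly convex along any segment within a cell or an edge of the power diagram. So the maximum is at a vertex.

*The guarantee.* Suppose a refined kite meets $Z=Z_R(c)$. Then its edge contains a point $y\in Z$. Let $e$ be the unrefined edge through $y$, and let $I$ be the component of $Z\cap e$ containing $y$. It suffices to find a connected subset of $e$ that avoids the fences and contains both $y$ and a vertex of the refined diagram. Such a set lies in the interior of $\Pi$ and contains a tip of the kite.

If $I$ contains an endpoint of $e$, take $I$ itself. Otherwise both ends of $I$ are equidistant from $c$ and the two sites of $e$. Three sites in general position have at most two equidistant points, so $Z\cap e=I$. By Fact 9(2), $Z$ avoids the four spokes of $e$. Hence it lies inside the kite of $e$ and contains no vertex of $\mathrm{Vor}(R)$.

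Since $c$ is exposed and $w_c<\sigma$, Fact 9(1) gives a point $x$ with $f_c(x)<\sigma<F_R(x)$. For every point $y'$,
$$\|x-y'\|\ge f_c(y')-f_c(x)>f_c(y')-\sigma .$$
As $c$ is tame and $Z$ contains no vertex of $\mathrm{Vor}(R)$, the point $x$ lies outside all the disks. Let $W_0$ be its component in $W$. Then $\mathrm{proj}(W_0)$ is connected, avoids the fences, contains an added vertex, and contains $\mathrm{proj}(x)\in I$. We take $I\cup\mathrm{proj}(W_0)$. □

### 3.2 Blocks and Towers

Fix one global sample that contains each vertex independently with probability $1/h$. A *block* stores a set $X$ and a *threshold* $\sigma$ bounding its weights. It consists of:

- $\mathrm{Vor}(R)$ with point location, where $R$ is the sampled part of $X$;
- a set of *retained* sites of $X$, which have nonempty zones and include all sites exposed for $(R,\sigma)$;
- for each kite, a *list* of its two sites and of the retained sites whose zones meet it, with a Voronoi diagram of the list.

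Lists have size at most $\Lambda=O(h^2)$ and expected total size $O(|X|)$. The nearest site to $q$ in the list of the kite containing $q$ is $\sigma$-nearest in $X$. So a block answers a query in $O(h)$ time.

Once we know the kite containing a site $c$, we can test whether its zone is empty and find all kites meeting the zone by graph search. Hence a block can be built from scratch in $O(|X|h)$ time.

**Lemma 11.** *Two blocks on disjoint sets can be merged into a block on their union $X$, with any threshold $\sigma$ at least both of theirs, in $O(|X|\lambda)$ expected time.*

*Proof.* Build $\mathrm{Vor}(R)$ from scratch. The expectation of $|R|\log|R|$ is $O(|X|)$. Every site exposed for $(R,\sigma)$ is retained in its old block. It suffices to locate a subset of the old retained sites, including all exposed ones, in $\mathrm{Vor}(R)$. We retain those with nonempty zone. The lists and their diagrams then cost $O(|X|\log\Lambda)$.

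Consider one old block, with sample $R'\subseteq R$. Take a $\Lambda^2$-division of its diagram and apply Lemma 10. Each retained site that is not tame is in the list of a kite next to an inner fence. There are $O(|R'|)$ such sites, and we locate them directly.

For a tame retained site $c$, the zone $Z_{R'}(c)\supseteq Z_R(c)$ lies in one region $\Pi$, which we read off the old lists. If $c$ is exposed, the refined kite containing $c$ has a tip in $\Pi$. We locate all tips in the old diagram. For each $\Pi$, we then build a point-location structure on the $N_\Pi$ kites with a tip in $\Pi$. We search for $c$ there and discard it if it is not found.

If $N_\Pi\le\Lambda^3$, each search costs $O(\lambda)$. Otherwise the at most $\Lambda^3$ searches for $\Pi$ cost $O(N_\Pi\log|R|)$ together. Since $\sum_\Pi N_\Pi=O(|R|)$, the bound follows. □

A *tower* is a complete binary tree with $m=O(n)$ leaves in which each node of height $j$ has a block of $O(2^j)$ sites.

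**Lemma 12.** *Given an upward path in a tower and a point $q$, we can find a $\sigma$-nearest site in the union of the path's blocks in $O(h\lambda)$ time, where $\sigma$ is their largest threshold. The auxiliary structures take $O(mh\lambda)$ expected time in total. They are built on demand, using only blocks on queried paths.*

*Proof.* A *segment* is an upward path of $L=4^\alpha$ nodes whose lowest height is divisible by $L$. Every upward path splits into $O(\lambda)$ segments, and a segment of length $4L$ splits into four *quarters* of length $L$. We identify a segment $X$ with its set of sites, and write $\sigma_X$ for its largest threshold.

*Construction.* Each segment gets a set $R_X\subseteq X$ and a refined diagram of $R_X$, with a list for each kite. For a single node these come from its block. For length $L$, the lists have size at most $\Lambda_L$ and the diagram has a $K_L$-division, where
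$$\Lambda_1=\Lambda,\qquad K_L=(C_1\,8^L\Lambda_L)^2,\qquad \Lambda_{4L}=2+8K_L\Lambda_L$$
for a large constant $C_1$. We build point-location structures for the diagram and for each region.

For a segment $X$ of length $4L$, let $R_X$ be the union of the lists of all kites next to inner fences in the four quarters. Refine $\mathrm{Vor}(R_X)$ by Lemma 10, once for each quarter, using $\sigma_X$. *Link* each kite to the at most two regions of each quarter that contain its tips. Its list consists of its own two sites and the lists of all kites in its linked regions. This list is stored only implicitly, through the links.

*Correctness.* We define sets $\mathcal C_X(q)$ recursively. The set $\mathcal C_X(q)$ contains the nearest sites of $R_X$ to $q$, and every candidate $c$ with
$$\max\{\sigma_X,f_c(q)\}<F_{R_X}(q). \tag{2}$$
For a single node, all its sites are candidates. Otherwise the candidates are the members of the sets $\mathcal C_Y(q)$ of the quarters $Y$. By induction, some candidate is $\sigma_X$-nearest in $X$. If it violates (2), then a nearest site of $R_X$ is $\sigma_X$-nearest too. So $\mathcal C_X(q)$ always contains a $\sigma_X$-nearest site.

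We claim that each $c\in\mathcal C_X(q)\setminus R_X$ is in the list of every kite meeting $Z_{R_X}(c)$. Such a site is exposed by (2), which proves the claim for a single node.

Otherwise, $c\in\mathcal C_Y(q)$ for a quarter $Y$. The site $c$ is tame for $Y$. This is trivial if $c\in R_Y$. If $c\notin R_Y$ and $c$ were not tame, the claim for $Y$ would put it in a list next to an inner fence, hence in $R_X$. By Lemma 10, $Z_{R_X}(c)$ lies in the interior of a region $\Pi$ of $Y$, and $\Pi$ is linked to every kite meeting this zone. The zone contains $q$, so all kites of $Y$ containing $q$ belong to $\Pi$. One of them lists $c$, either as its own site or by the claim for $Y$. This proves the claim.

To search $X$ from a kite containing $q$, we examine the kite's two sites. In each quarter we try to locate $q$ in the linked regions, and we recurse once if we succeed. At a single node we query the diagram of the list. By the previous paragraph, the search enters every quarter that contributes a site to $\mathcal C_X(q)\setminus R_X$. By induction, it finds a site at least as near as every site of $\mathcal C_X(q)$.

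*Query time.* We have $\log\Lambda_{4L}\le3\log\Lambda_L+O(L)$, so $\log K_{4^\alpha}=O(4^\alpha+3^\alpha\lambda)$. A query inspects $O(h/4^\alpha)$ segments of length $4^\alpha$. Together with the $O(\lambda)$ initial point locations, it costs
$$O(h\lambda)+\sum_{\alpha\le\lambda}O\big(h+h\lambda(3/4)^\alpha\big)=O(h\lambda).$$

*Construction time.* Let $N_X$ be the number of kites of $X$. A quarter $Y$ contributes $O(N_Y\Lambda_L/\sqrt{K_L})=O(N_Y/(C_18^L))$ list entries and inner fences. Its lowest height exceeds that of $X$ by at most $3L$. For large $C_1$, induction gives $\mathbb E[N_X]=O(1+2^a/h)$, where $a$ is the lowest height of $X$. So $X$ costs $O(h+2^a)$ expected time.

There are $m/2^a$ segments for each pair $(a,L)$. There are $O(h)$ such pairs, and $O(\lambda)$ for each $a$. The total is $O(mh\lambda)$. □

### 3.3 Proof of Lemma 1

**Range queries.** Whenever a dyadic interval of positions is complete, we build its block by merging its halves. We use two towers over the positions. In one, each left child holds the block of its right sibling. In the other, each right child holds the block of its left sibling. All other blocks are empty.

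Apart from its two end sites, a range is the union of the blocks on one upward path in each tower. Lemmas 11 and 12 give part 1.

**First-hit queries.** Let $S_0$ be the whole sequence. Let $S_{i+1}$ keep each site of $S_i$ with probability $1/2$, independently of the global sample. Each $S_i$ has a range structure, and their expected total size is $O(m)$. We scan $S_h$, whose expected size is below one. We then find the first hit in $S_i$ for decreasing values of $i$.

We need a structure for short lists. For $b$ sites, build the arrangement of their bisectors. In each face, store the sites sorted by $f_c$, with the prefix minima of their positions. This takes $O(b^\gamma)$ time for a constant $\gamma$, and it finds the first hit in $O(\log b)$ time.

While $i\ge C_2\lambda$ for a large constant $C_2$, we pass from $i$ to $i'=i-\lfloor i/(2\gamma+2)\rfloor$. To prepare this step, we build $\mathrm{Vor}(S_i\cap I)$ for every complete dyadic interval $I$ meeting $S_{i'}$. For each kite, we store the $O(2^{i-i'}h)$ conflicting sites of $S_{i'}\cap I$ as a short list. There are $O(h|S_{i'}|)$ kites in all, so the expected cost is
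$$m\,2^{-i'}\,2^{\gamma(i-i')}h^{O(1)}\le m\,2^{-i/2}h^{O(1)}=O(m).$$

In a query, take the part of the range before the first hit in $S_i$, or the whole range if there is none. Split it into $O(h)$ dyadic intervals. Binary search with $O(\lambda)$ range queries finds the first interval $I$ containing a hit from $S_{i'}$, if any. No site of $S_i\cap I$ is a hit. So all hits in $S_{i'}\cap I$ conflict with the kite containing the query center, and its short list gives the first one. There are $O(\lambda)$ such steps, each costing $O(h\lambda^2)$.

For $i<C_2\lambda$, we pass from $i$ to $i-1$ by asking range queries for an earlier hit until there is none. In expectation, at most one hit of $S_{i-1}$ precedes the first hit of $S_i$. These steps cost $O(h\lambda^2)$ in total. □

### 3.4 Proof of Lemma 2

A *step* is an insertion or a deletion, so there are at most $2n$ steps. We break ties between keys by insertion order. A new key exceeds the clock, so sites are deleted in key order. For $0\le j\le h$ and each multiple $t$ of $2^j$, we define the following just after step $t$.

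- $\mathrm{Run}(j,t)$ is the set of sites inserted in the steps $(t-2^j,t]$.
- $\mathrm{Front}(j,t)$ is the set of the $8\cdot2^j$ alive sites with smallest keys, or all alive sites if there are fewer.
- $\pi(j,t)$ is the $2^{j+1}$-th smallest alive key, or $\infty$ if there is none.

At most $2^j$ deletions occur between steps $\lfloor t\rfloor_{j+1}$ and $t$, so
$$\pi(j,t)\le\pi(j+1,\lfloor t\rfloor_{j+1}). \tag{3}$$

#### 3.4.1 Storing Runs and Fronts

We can merge blocks cheaply but cannot split them, so we store each run and front in pieces. For $0<j<h$, let $g=2^\nu$ be the largest power of two dividing $j$, and put $P_j=2^gh^{\nu+3}$. Put $P_0=P_h=1$.

We cut each run and front of level $j$, in key order, into $O(P_j)$ *chunks* of $\lceil2^j/P_j\rceil$ sites. The last chunk may be smaller. Each chunk has two blocks. One uses the queue weights, with the current clock as threshold. The other uses the radius weights, with threshold $0$.

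Level $0$ is built directly, and level $h$ is empty. For other levels, put $t'=\lfloor t\rfloor_{j+g}$. We use the following *sources*.

- $\mathrm{Run}(j,t)$ is the union of $2^g$ runs of level $j-g$.
- $\mathrm{Front}(j,t)$ is a key interval of the union of $\mathrm{Front}(j+g,t')$ and the at most $4^g$ runs of level $j-g$ within $(t',t]$.

The second statement holds because fewer than $2^{j+g}$ sites have been deleted since step $t'$. Both $j-g$ and $j+g$ are divisible by $2g$, so we can build the levels in order of decreasing $\nu$.

A source chunk is either a singleton or belongs to a level $j'$ with $P_{j'}\ge2^ghP_j$. The numbers $2^{j'}$ of all sources sum to $O(2^{j+g})$. Each new chunk boundary splits at most one chunk of each source. So the split chunks hold
$$O\Big(P_j\cdot\frac{2^{j+g}}{2^ghP_j}\Big)=O(2^j/h)$$
sites in total.

We list the new set in key order in $O(2^j)$ time, by merging two runs of level $j-1$ or by scanning the sorted alive sites. Pointers from sites to source chunks show which source chunks lie wholly inside a new chunk. For each new chunk, we build one block from scratch on its remaining sites. We merge this block with the whole source chunks along a balanced binary tree.

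The amortized cost per step is
$$\sum_j O\big(\lambda\,(g+\log P_{j-g}+\log P_{j+g})\big)=O(h\lambda^3),$$
because $\sum_j\log P_j=O(h\lambda)$ and each level is a source for $O(\lambda)$ levels.

In the same way, any key interval of a run or front of level $j$ can be made into a block in $O(2^j\lambda(1+\log P_j))$ time.

#### 3.4.2 Nearest Alive Site

Let $A(j,t)$ be the set of sites inserted by step $t$ whose keys exceed $\pi(j,t)$. Put $t'=\lfloor t\rfloor_{j+1}$. By (3), $A(j+1,t')\subseteq A(j,t)$. The difference of these sets consists of a key interval of $\mathrm{Front}(j+1,t')$ and, if $t\ne t'$, a key interval of $\mathrm{Run}(j,t)$.

Just after step $t$, we make this difference the block of the tower node covering the steps $[t,t+2^j)$. The blocks above leaf $i$ then hold exactly the sites alive after step $i$, except for the two with smallest keys. We check those two directly. Lemma 12 gives part 1 of Lemma 2. We keep all blocks, so past states can also be queried.

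#### 3.4.3 Forecasts

Besides the dead sequence, we maintain three structures, all with radius weights.

**(a)** For each front we build the complete binary tree over its chunks, with a block at every node. At level $j$, the nodes spanning $\lceil2^j/h^3\rceil$ consecutive positions are called *slabs*. The first $2^{j+1}$ sites also form a node.

**(b)** The *class* of a site $c$ inserted in step $i$ is the least $j$ with $k(c)\le\pi(j,\lfloor i-1\rfloor_j)$. For each dyadic interval of classes, we store its sites in insertion order in a range structure.

**(c)** For each dyadic interval $J=[a,a')\subseteq[0,h)$, let $Y_J$ be the set of sites inserted in the steps $(\lfloor i\rfloor_{a'},\lfloor i\rfloor_a]$, where $i$ is the latest step. Put $b_J=\lceil2^a/h\rceil$. We build a first-hit structure, sorted by key, on the $2b_J$ alive sites of $Y_J$ with smallest keys. A tournament tree over the steps reports these sites in $O(h)$ time each. We rebuild at each multiple of $2^a$ steps, and whenever $b_J$ of the stored sites have been deleted. So the structure always contains the first $b_J$ alive sites of $Y_J$.

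Each of these costs $O(nh\lambda^2)$ in total. For (c), the periodic rebuilds handle $O(n\lambda)$ sites altogether, and a deleted site belongs to only $O(\lambda)$ of the current sets $Y_J$.

Suppose $v$ is submitted after step $i$. A *hit* will mean a site that hits $D_v$. Write $t_j=\lfloor i\rfloor_j$ and $\pi_j=\pi(j,t_j)$.

*First forecast.* If there is a dead hit, we issue the key of the first one and stop. Otherwise we can test whether $k^*\le\pi_j$ as follows. The relevant sites inserted by step $t_j$ form one node of (a). By (3), those inserted later are exactly the later sites of class at most $j$, and $O(\lambda)$ range queries in (b) cover them. The test for $j=h$ detects whether there is any hit.

Binary search finds the least $j$ with $k^*\le\pi_j$ in $O(h\lambda^3)$ time. If $j=0$, we find $k^*$ among two sites, issue it and stop. Otherwise we put $\ell=j-1$ and issue $\pi_\ell$, which is at most $k^*$.

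*Second forecast.* We wait until step $t=t_\ell+2^\ell$. The site with key $\pi_\ell$ is not deleted before step $t_\ell+2^{\ell+1}=t+2^\ell$. So step $t$ does occur, no later than time $\pi_\ell$.

At that point at most $2^{j+1}+2^j=6\cdot2^\ell$ alive keys are at most $\pi_j$. Hence $\mathrm{Front}(\ell,t)$ contains the site with key $k^*$. We descend its tree with $O(\lambda)$ block queries to find the first slab $\Sigma$ containing a hit. If $\Sigma$ is a singleton, we issue its key and stop. Otherwise we issue
$$p=\max\Big\{\pi_\ell,\ \min_{c\in\Sigma}k(c)\Big\}\le k^*.$$

*Third forecast.* We act at time $p$, just before the step $t^+$ that deletes the site with key $p$. Choose $a$ with $2^a\le t^+-t<2^{a+1}$. By the above, $a\ge\ell$.

If there is now a dead hit, we issue the key of the first one, which is at most $p$. Otherwise the first hit in $\Sigma$ is still alive, and its key is at most $k^*$. There are two cases.

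- Suppose at most $2^a/h$ alive keys are at most the largest key of $\Sigma$. Since $\lfloor t^+-1\rfloor_a\ge t$, the slab is covered by the sets $Y_J$ of $O(\lambda)$ dyadic intervals that partition $[a,h)$. One of their structures contains the first hit in $\Sigma$. We query all of them in $O(h\lambda^4)$ time and issue the least key found.
- Otherwise we call $\Sigma$ *crowded*. We build a first-hit structure on $\Sigma$, unless it already has one, and issue the key of its first hit.

It remains to pay for the crowded slabs of $\mathrm{Front}(\ell,t)$. In the second case all alive keys are at least $p$, so more than $2^a/h$ of them lie in the key range of $\Sigma$. The slab itself has at most $2^\ell/h^3\le2^a/(2h)$ sites. So more than $2^a/(2h)$ keys in its range were inserted in the steps $(t,t+2^{a+1}]$.

Different slabs have disjoint key ranges. Hence at most $4h$ slabs are crowded for each $a$, and at most $4h^2$ overall. Their structures cost $O(h^2\cdot2^\ell h^{-3}\cdot h\lambda)=O(2^\ell\lambda)$. Over all fronts this is $O(nh\lambda)$, which proves part 2.

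#### 3.4.4 Best Containing Disk

Let $\tau_i$ be the clock at step $i$, with $\tau_0=-\infty$. Let $\mathrm{in}(c)$ and $\mathrm{out}(c)$ be the insertion and deletion steps of $c$. Call $c$ *valid* if $q\in D_c$, that is, if $f_c(q)\le k(c)$. Let $z$ be the desired minimum, attained by a site $u$ with $w_u<z$.

Any site with $k(c)\ge z$ and $f_c(q)\le z$ is valid, hence optimal. So it suffices to find a nearest site in a set that contains $u$ and has only keys at least $z$.

A first-hit query on the dead sequence finds the first step $t$ that deletes a valid site. Then $\tau_t\ge z$ and $\mathrm{out}(u)\ge t$. For $i<t$, we have $\tau_i\ge z$ if and only if some site alive after step $i$ has $f_c(q)\le\tau_i$. Indeed, $u$ is such a site when $\tau_i\ge z$, and every such site is valid. Section 3.4.2 tests this condition.

Binary search finds the least $j$ for which $i=\lfloor t-1\rfloor_j$ satisfies $\tau_i<z$. Put $\ell=\max\{j-1,0\}$ and $i'=i+2^\ell$. Then $i'=t$ if $j=0$, and $i'=\lfloor t-1\rfloor_{j-1}$ otherwise. Hence
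$$\tau_i<z\le\tau_{i'},\qquad \mathrm{in}(u)<i'\le\mathrm{out}(u).$$
Every site with $\mathrm{out}(c)\ge i'$ has key at least $z$. We perform two searches and return the best valid site found.

- *The case $\mathrm{in}(u)\le i$.* After the sweep we build a second tower as in Section 3.4.2, using the sets $A'(j,t)=\{c:\mathrm{in}(c)\le t,\ \mathrm{out}(c)\ge t+2^j\}$ with thresholds $\tau_t$. Their differences are again key intervals of a front and a run. The set $A'(\ell,i)$ contains $u$ and is the union of an upward path with thresholds at most $\tau_i<z$. So Lemma 12 returns a true nearest site in it.

- *The case $\mathrm{in}(u)>i$.* Let the *rank* of $c$ be the largest $j$ such that $(\mathrm{in}(c),\mathrm{out}(c)]$ contains a multiple of $2^j$. The rank of $u$ is at least $\ell$. For each dyadic interval $J$ of ranks, with least element $a$, we partition the sites with rank in $J$ by the value $\lfloor\mathrm{in}(c)\rfloor_a$. We build a Voronoi diagram for each part in advance, in $O(nh\lambda)$ total time. A query splits $[\ell,h)$ into $O(\lambda)$ dyadic intervals, and for each it searches the part with value $\lfloor i\rfloor_a$. One of these parts contains $u$. All their sites satisfy $\mathrm{out}(c)\ge\lfloor i\rfloor_a+2^a\ge i'$.

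The query takes $O(h\lambda^3)$ time. This completes the proof of Lemma 2. □

### 3.5 Putting Everything Together

**Theorem 13.** *Given $n$ disks of arbitrary radii and a source, a Las Vegas algorithm computes an exact shortest-path tree of the weighted disk graph in $O(n\log n\,(\log\log n)^4)$ expected time.*

*Proof.* Compute the groups and hints, and run Algorithm 1. Then apply Lemma 2(3) to the center of every vertex $v$. If it returns a neighbor $c$ with $f_c(v)<\mathrm{dist}[v]$, set $\mathrm{dist}[v]\leftarrow f_c(v)$ and $\mathrm{pred}[v]\leftarrow c$.

No dist-value ever falls below the true distance. By Lemma 8, the values of non-buried vertices are exact. If $v$ is buried, its parent $u$ is not. So $u$ was inserted with weight $d(u)$, and $v\in D_u$. The last step therefore makes $\mathrm{dist}[v]=d(v)$.

For every reachable $v\ne s$, the neighbor $c=\mathrm{pred}[v]$ satisfies $d(c)+\|c-v\|\le\mathrm{dist}[v]=d(v)$. So the predecessors form a shortest-path tree.

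We perform $O(n)$ operations of Lemmas 1 and 2, for a total expected time of $O(nh\lambda^4)$. □

## References

1. S. An, E. Oh, and J. Xue. Single-source shortest path problem in weighted disk graphs. *SoCG*, 7:1–7:15, 2025.
2. F. Aurenhammer. Power diagrams: properties, algorithms and applications. *SIAM J. Comput.*, 16:78–96, 1987.
3. M. de Berg and S. Cabello. An $O(n\log n)$ algorithm for single-source shortest paths in disk graphs. arXiv:2506.07571, 2025.
4. B. W. Brewer and H. Wang. An improved algorithm for shortest paths in weighted unit-disk graphs. *CCCG*, 2024. arXiv:2407.03176.
5. B. W. Brewer and H. Wang. An optimal algorithm for shortest paths in unweighted disk graphs. *ESA*, 31:1–31:8, 2025.
6. S. Cabello and M. Jejčič. Shortest paths in intersection graphs of unit disks. *Comput. Geom.*, 48:360–367, 2015.
7. K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.*, 4:387–421, 1989.
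8. D. Dobkin and S. Suri. Maintenance of geometric extrema. *J. ACM*, 38:275–298, 1991.
9. S. Fortune. A sweepline algorithm for Voronoi diagrams. *Algorithmica*, 2:153–174, 1987.
10. G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.*, 16:1004–1022, 1987.
11. J. Iacono and Y. Nekrich. Incremental planar nearest neighbor queries with optimal query time. *SoCG*, 2025. arXiv:2504.07366.
12. H. Kaplan, M. J. Katz, R. Saban, and M. Sharir. The unweighted and weighted reverse shortest path problem for disk graphs. *ESA*, 2023. arXiv:2307.14663.
13. N. Sarnak and R. E. Tarjan. Planar point location using persistent search trees. *Commun. ACM*, 29:669–679, 1986.
14. H. Wang. Dynamic 3D convex hulls revisited and applications. *SODA*, 2026. See the note in arXiv:2602.18653.
15. H. Wang and J. Xue. Near-optimal algorithms for shortest paths in weighted unit-disk graphs. *SoCG*, 2019. arXiv:1903.05255.
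16. A. C. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. *SIAM J. Comput.*, 11:721–736, 1982.
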